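# Compatible connections of prescribed torsion type in all dimensions and for all Riemannian structure groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhle determined which almost contact metric 5-manifolds admit a compatible connection with vectorial, skew or traceless cyclic torsion. We solve this problem in every odd dimension and for all six proper Cartan types, and we correct his uniqueness statement. We then give an existence criterion and a uniqueness criterion for traceless cyclic connections on $G$-structures, for every closed $G\subset O(n)$. Finally, for each type we classify the groups $G$ such that every $G$-structure admits a connection of that type. In particular, every $G$-structure has exactly one traceless cyclic connection if and only if the Lie algebra of $G$ is $\mathfrak{so}(2)\oplus\mathfrak{so}(2)\subset\mathfrak{so}(4)$ or one of the irreducible subalgebras $\mathfrak{so}(3)\subset\mathfrak{so}(5)$, $\mathfrak{su}(3)\subset\mathfrak{so}(8)$, $\mathfrak{spin}(9)\subset\mathfrak{so}(16)$.

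## 1. Introduction

### 1.1 Notation

Let $V=\mathbb R^n$ with $n\ge3$. We identify $V=V^*$, and $\Lambda^2V=\mathfrak{so}(n)$ by $ax=x\lrcorner a$. Thus $\langle a,b\rangle=-\frac12\operatorname{tr}_V(ab)$. The symbol $\mathfrak S$ denotes the cyclic sum over three arguments. Tensors are extended complex multilinearly.

A metric connection is $\nabla=\nabla^g+A$, where $A$ lies pointwise in $\mathcal A=V\otimes\Lambda^2V$. Its torsion $T(x,y,z)=g(T(x,y),z)$ satisfies
$$T(x,y,z)=A(x,y,z)-A(y,x,z),\qquad 2A(x,y,z)=T(x,y,z)-T(y,z,x)+T(z,x,y).\tag{1}$$
Define $\alpha:\mathcal A\to\Lambda^3V$ and $\tau:\mathcal A\to V$ by
$$\alpha(x\otimes a)=x\wedge a,\qquad \tau(x\otimes a)=ax .$$
Then $\mathfrak ST=2\alpha A$ and $\sum_iT(\cdot,e_i,e_i)=\tau A$.

Cartan's orthogonal decomposition is $\mathcal A=\mathcal A_1\oplus\mathcal A_2\oplus\mathcal A_3$, with $\mathcal A_1\cong V$, $\mathcal A_2\cong\Lambda^3V$ and $\mathcal A_3=\ker\alpha\cap\ker\tau$. It gives six proper nonzero *types* of connections:

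- *vectorial* ($\mathcal A_1$), *skew* ($\mathcal A_2$) and *traceless cyclic* ($\mathcal A_3$);
- *twistor-free* ($\mathcal A_1\oplus\mathcal A_2$, see [MP]), *cyclic* ($\mathcal A_1\oplus\mathcal A_3=\ker\alpha$) and *traceless* ($\mathcal A_2\oplus\mathcal A_3=\ker\tau$).

### 1.2 Known results

**Almost contact metric manifolds.** Puhle [P, §4] treated the three pure types in dimension five. Friedrich and Ivanov [FI] settled the skew type in all dimensions. Agricola, Di Pinto, Dileo and Kuhrt [ADDK] recently expressed that result in terms of intrinsic torsion classes. Gauduchon [Gau] and Stadtmüller [S] parametrized the compatible connections of almost Hermitian and contact metric manifolds, respectively.

**General $G$-structures.** For skew torsion, Friedrich [F] gave an existence criterion and Nagy [N] settled uniqueness. Ivanov [I] proved that every $\mathrm{Spin}(7)$-structure has a unique skew connection. Friedrich [F] showed that this property characterizes $\mathrm{Spin}(7)$ under an additional hypothesis on $G$, the "involution property".

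**Algebra.** The space $(V\otimes\mathfrak g)\cap\ker\alpha$ occurs in Lorentzian holonomy theory. Leistner [L] and Galaev [G1] computed it case by case.

### 1.3 Results

Let $(M^{2m+1},g,\xi,\eta,\varphi)$ be an almost contact metric manifold with $m\geq1$. Put $\Phi(x,y)=g(x,\varphi y)$ and $N=[\varphi,\varphi]+d\eta\otimes\xi$, and write $N(x,y,z)=g(N(x,y),z)$. Our convention is $d\eta(x,y)=x\eta(y)-y\eta(x)-\eta([x,y])$. Define
$$\theta=-\tfrac1{2m}(\delta\eta)\,\eta-\xi\lrcorner d\eta,\qquad N^\theta=N-(\theta\wedge\eta)\otimes\eta,\qquad \Psi=d\Phi-2\theta\wedge\Phi .$$
A metric connection is *compatible* if $\xi,\eta,\varphi$ are parallel.

**Theorem A.** *A compatible connection of a given type exists if and only if the condition in the table holds. These connections then form an affine space over the sections of a vector bundle of the stated rank.*

| type | condition | rank |
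|---|---|---|
| vectorial | $N^\theta=0,\ \Psi=0,\ d\eta=\theta\wedge\eta$ | $0$ |
| twistor-free | $N^\theta$ is a 3-form and $(\xi\lrcorner\Psi)^{1,1}=0$ | $0$ |
| skew | as for twistor-free, and $\theta=0$ | $0$ |
| cyclic | $\mathfrak SN=0$ | $m^2(m+1)$ |
| traceless | $\delta\eta=0$ | $m^2(2m+1)-2m$ |
| traceless cyclic | $\mathfrak SN=0$ and $\delta\eta=0$ | $m(m-1)(m+2)$ |

Section 5 gives explicit torsion formulas. For $m=2$ the last rank is $8$, so the uniqueness asserted in [P, Theorem 4.3 of the arXiv version] fails. The ambiguity is the module called $\mathcal A_{3,9}$ there. For example, on flat $\mathbb C^2\times\mathbb R$ both $A=0$ and $A=\operatorname{Re}\big(dz_1\otimes(dz_1\wedge d\bar z_2)\big)$ give compatible traceless cyclic connections.

Now let $G\subset O(n)$ be any closed subgroup, with Lie algebra $\mathfrak g$. Let $(F_k)$ be a basis of $\mathfrak g$ that is orthonormal for the positive definite form
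$$\beta(a,b)=-\tfrac12\operatorname{tr}_V(ab)-\tfrac12\operatorname{tr}_{\mathfrak g}(\operatorname{ad}a\operatorname{ad}b).$$
Define the $G$-invariant tensors
$$Q=-\sum_kF_k^2\in\operatorname{End}V,\qquad \Omega=\tfrac12\sum_kF_k\wedge F_k\in\Lambda^4V .$$
For $A\in\mathcal A$ define a 1-form by
$$\ell_A(v)=\langle\tau A,\,v-Qv\rangle+\langle\alpha A,\,v\lrcorner\Omega\rangle .$$

**Theorem B.** *Let $\nabla^g+A$ be any $G$-connection of a $G$-structure.*

1. *The form $\ell=\ell_A$ and the class of $\alpha A$ modulo $V\wedge\mathfrak g$ depend only on the $G$-structure.*
2. *A traceless cyclic $G$-connection exists if and only if $\alpha A\in V\wedge\mathfrak g$ and $\ell=0$ everywhere. In that case exactly one of them has pointwise least torsion, and it is given by formula (7).*
3. *When a traceless cyclic $G$-connection exists, it is unique if and only if $\mathfrak g$ contains neither an $\mathfrak{so}(3)$ acting on $\mathbb R^3$ nor an $\mathfrak{su}(2)$ acting on $\mathbb R^4=\mathbb C^2$, in each case with trivial action on the orthogonal complement.*

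Call $\mathfrak g$ *universal* for a type if every $G$-structure on every $n$-manifold admits a $G$-connection of that type.

**Theorem C.** *Up to conjugation in $O(n)$, the following hold.*

1. *The algebras universal for the cyclic type are exactly those in the table. The third column says which of them are universal for the traceless cyclic type. The fourth says whether that connection is unique.*

| $n$ | $\mathfrak g$ | traceless cyclic | unique |
|---|---|---|---|
| $p+q$ | $\mathfrak{so}(p)\oplus\mathfrak{so}(q)$, $p\ge q\ge0$ | iff $q\ne1$ | iff $p=q=2$ |
| 4 | $\mathbb R\omega$, with $\omega$ nondegenerate | no | |
| 4 | $\mathfrak{su}(2)$ | no | |
| 4 | $\mathfrak u(2)$ | yes | no |
| 5 | $\mathfrak{so}(3)$, irreducible | yes | yes |
| 8 | $\mathfrak{su}(3)$, adjoint | yes | yes |
| 8 | $\mathfrak{sp}(1)^3$ | no | |
| 8 | $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$ | yes | no |
| 8 | $\mathfrak{spin}(7)$ | no | |
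| 16 | $\mathfrak{spin}(9)$ | yes | yes |

*Here $\mathfrak{sp}(1)^3$ acts on $\mathbb H^2$ by $(a,b,c)(x,y)=(ax-xc,\,by-yc)$.*

2. *For the skew type, and also for the twistor-free type, the universal algebras are $\mathfrak{so}(n)$ and $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$.*
3. *For the vectorial type only $\mathfrak{so}(n)$ is universal. For the traceless type, $\mathfrak g$ is universal if and only if it annihilates no nonzero vector.*

**What is new.** Theorem A extends [P] to all dimensions and all types; its skew row is due to [FI]. The main new results, to my knowledge, are the existence criterion B(2) and the classification C(1). Theorem C(2) removes the involution hypothesis and the uniqueness hypothesis from Friedrich's theorem, and also allows a vectorial component.

The algebra behind B(3) could be extracted from [L, G1]. We prove it without case distinctions. This also gives a direct proof of Leistner's theorem on weak Berger algebras, a problem raised in [G2] (see §3.4).

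## 2. Reduction to linear algebra

We use the same notation for a $G$-module and its associated bundle. Two $G$-connections differ by an arbitrary section of $V\otimes\mathfrak g$. The *minimal connection* is the unique $G$-connection $\nabla^g+A^0$ with $A^0\in V\otimes\mathfrak g^\perp$.

Let $\mathcal B\subset\mathcal A$ be a type. A $G$-connection of type $\mathcal B$ exists if and only if $A^0\in\mathcal B+V\otimes\mathfrak g$ at every point. There is no smoothness issue, because every equivariant linear map has an equivariant right inverse on its image. The solutions form an affine space over the sections of $\mathcal B\cap(V\otimes\mathfrak g)$.

Every $A\in\mathcal A$ occurs at a point as the difference tensor of some $G$-connection. Indeed, regard $A$ as a linear map $x\mapsto A_x\in\mathfrak{so}(n)$. On flat $\mathbb R^n$, take the $G$-structure generated by the frame $x\mapsto\exp(-A_x)$. The connection making this frame parallel has difference tensor $A$ at the origin. Hence
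$$\mathfrak g\text{ is universal for }\mathcal B\iff\mathcal B+V\otimes\mathfrak g=\mathcal A.\tag{2}$$

Put
$$\mu=(\alpha,\tau)|_{V\otimes\mathfrak g}:V\otimes\mathfrak g\to\Lambda^3V\oplus V,\qquad K=\ker\mu=(V\otimes\mathfrak g)\cap\mathcal A_3 .$$
By (2), universality means:

- $V\wedge\mathfrak g=\Lambda^3V$, for the cyclic type;
- $\mu$ is surjective, for the traceless cyclic type;
- $\mathfrak gV=V$, for the traceless type;
- $(V\otimes\mathfrak g^\perp)\cap\mathcal A_3=0$, for the twistor-free type.

## 3. Proof of Theorem B

### 3.1 A Casimir identity

Let $(E_k)$ be a basis of $\mathfrak g$ that is orthonormal for $\langle\,,\rangle$. For a $\mathfrak g$-module $U$, let $C_U$ be the action of the Casimir element $-\sum_kE_k^2$.

**Lemma 1.** *The nonnegative operator $\Delta=\mu^*\mu$ on $V\otimes\mathfrak g$ equals*
$$\Delta=1+\sum_kE_k\otimes\operatorname{ad}E_k=1-\tfrac12\big(C_{V\otimes\mathfrak g}-C_V\otimes1-1\otimes C_{\mathfrak g}\big).\tag{3}$$

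*Proof.* For $x,y\in V$ and $a,b\in\mathfrak g$ we have
$$\langle x\wedge a,y\wedge b\rangle=\langle a,x\lrcorner(y\wedge b)\rangle=\langle x,y\rangle\langle a,b\rangle-\langle ay,bx\rangle .$$
Adding $\langle ax,by\rangle$ gives
$$\langle\mu(x\otimes a),\mu(y\otimes b)\rangle=\langle x,y\rangle\langle a,b\rangle+\langle[a,b]x,y\rangle .$$
Since $[a,b]\in\mathfrak g$, we have $[a,b]=\sum_k\langle[E_k,a],b\rangle E_k$. This proves the first equality. The second follows by expanding $C_{V\otimes\mathfrak g}$. ∎

Up to sign, $\Delta-1$ is the conformal weight operator of the adjoint representation. Its expression through Casimir operators is standard in the theory of Weitzenböck formulas [SW]. Four-forms like $\Omega$ appear in Kostant's work [K].

### 3.2 Existence

Set
$$P_v=-\sum_kF_kv\otimes F_k\in V\otimes\mathfrak g .$$
The map $v\mapsto P_v$ is $G$-equivariant, and
$$\alpha P_v=-v\lrcorner\Omega,\qquad\tau P_v=Qv.\tag{4}$$

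We have $\beta(a,b)=\langle(1+\frac12C_{\mathfrak g})a,b\rangle$. So we may choose the bases with $C_{\mathfrak g}E_k=c_kE_k$ and $F_k=(1+c_k/2)^{-1/2}E_k$.

By equivariance, $C_{V\otimes\mathfrak g}P_v=P_{C_Vv}=(C_V\otimes1)P_v$. Therefore (3) gives
$$\Delta P_v=\big(1+\tfrac12\,1\otimes C_{\mathfrak g}\big)P_v=-\sum_kE_kv\otimes E_k .$$
Pairing with $B\in V\otimes\mathfrak g$ yields $\langle\mu B,\mu P_v\rangle=\langle\tau B,v\rangle$. By (4), this says
$$\ell_B=0\qquad\text{for all }B\in V\otimes\mathfrak g.\tag{5}$$
Since also $\alpha(V\otimes\mathfrak g)=V\wedge\mathfrak g$, part (1) follows. So does the necessity in part (2).

Evaluating (5) for $B=P_v$ at $v$ gives $|v\lrcorner\Omega|^2=\langle Qv,v-Qv\rangle$. Consequently
$$Qv=v\quad\Longrightarrow\quad\alpha P_v=0\ \text{ and }\ \tau P_v=v.\tag{6}$$

Now assume the two conditions of part (2). By the first, we can change the $G$-connection so that $\alpha A=0$. Since $Q$ is symmetric, $\ell=0$ then says that $v=\tau A$ satisfies $Qv=v$. By (6), $A-P_v$ defines a traceless cyclic $G$-connection.

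Let $\Delta^+$ be the inverse of $\Delta$ on $K^\perp\subset V\otimes\mathfrak g$, extended by zero on $K$. Then $\mu\Delta^+\mu^*$ is the orthogonal projection onto the image of $\mu$. Hence, whenever a solution exists,
$$A^c=A^0-\Delta^+\mu^*(\alpha A^0,\tau A^0)\tag{7}$$
is a solution. It is orthogonal to $K$, so it is the unique solution of least norm. For cyclic $A$, equation (1) gives $T(x,y,z)=-A(z,x,y)$. Thus $A^c$ also has least torsion. This proves part (2).

### 3.3 Uniqueness

Decompose $V_{\mathbb C}$ into irreducible modules $V_\lambda$. Decompose $\mathfrak g_{\mathbb C}$ into simple ideals and central lines $\mathfrak s_\kappa$. The subscripts are highest weights. The *Cartan component* of $V_\lambda\otimes\mathfrak s_\kappa$ is its unique summand of highest weight $\lambda+\kappa$.

**Lemma 2.** *The space $K_{\mathbb C}$ is a sum of Cartan components. For each one that occurs, $\mathfrak s_\kappa$ is simple and its highest root vector has rank two on $V_{\mathbb C}$. Moreover, $K_{\mathbb C}$ is spanned by the tensors*
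$$u\otimes(u\wedge w),\qquad u\wedge w\in\mathfrak g_{\mathbb C},\quad\langle u,u\rangle=\langle u,w\rangle=0.\tag{8}$$

*Proof.* By (3), $\Delta$ preserves $V_\lambda\otimes\mathfrak s_\kappa$. On a summand of highest weight $\nu$ it acts by
$$1-\tfrac12\big(c(\nu)-c(\lambda)-c(\kappa)\big),\qquad c(\nu)=\langle\nu,\nu+2\rho\rangle,$$
where $\rho$ is half the sum of the positive roots. If $\nu\ne\lambda+\kappa$, then $\lambda+\kappa-\nu$ is a nonzero sum of positive roots. Hence
$$c(\lambda+\kappa)-c(\nu)=\langle\lambda+\kappa-\nu,\ \lambda+\kappa+\nu+2\rho\rangle>0 .$$
So the eigenvalue on the Cartan component is strictly the smallest. Since $\Delta\ge0$, no other eigenvalue can vanish.

Suppose a Cartan component lies in $K_{\mathbb C}$. Its highest weight vector is a pure tensor $u\otimes a$ with $u\wedge a=0$ and $au=0$. The first equation gives $a=u\wedge w$ with $u,w$ independent. The second gives $\langle u,u\rangle=\langle u,w\rangle=0$.

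Thus $a$ is nilpotent of rank two. Central elements of $\mathfrak g_{\mathbb C}$ are diagonalizable, so $\mathfrak s_\kappa$ is simple. (This rank-two observation also appears in [G1].) The translates of $u\otimes a$ under $\exp\mathfrak g$ span the component and have the form (8). Conversely, every tensor (8) is annihilated by $\alpha$ and $\tau$. ∎

Suppose $K\neq0$, and let $a$ be a root vector of rank two. Then $a,\bar a,[a,\bar a]$ span the complexification of a subalgebra $\mathfrak{su}(2)\subset\mathfrak g$. Let $d_j$ be the dimensions of its irreducible summands in $V_{\mathbb C}$. Then
$$\sum_j(d_j-1)=\operatorname{rank}a=2 .$$
So the nontrivial summands are one $\mathbb C^3$ or two copies of $\mathbb C^2$. These are the two subalgebras in part (3).

Conversely, each of these subalgebras yields a nonzero tensor (8). In a suitable orthonormal basis, take $u=e_1+ie_2$, with $w=e_3$ or $w=e_3-ie_4$ respectively. By §2, uniqueness is equivalent to $K=0$. Theorem B is proved. ∎

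### 3.4 A by-product

Let $\mathcal P=(V\otimes\mathfrak g)\cap\ker\alpha$. Leistner [L] proved the following by classification.

> *If $\mathfrak g\subset\mathfrak{so}(n)$ is spanned by the values of elements of $\mathcal P$, then it is spanned by the values of $\mathfrak g$-valued algebraic curvature tensors.*

The algebra above applies to any subalgebra of $\mathfrak{so}(n)$ and gives a direct proof. Let $W=\ker(1-Q)$. For $B\in\mathcal P$, equation (5) gives $\tau B\in W$. Together with (6), this shows
$$\mathcal P=K\oplus\{P_v:v\in W\}.$$

For $a=u\wedge w$ as in (8), we have $a\wedge a=0$, so $a\otimes a$ is a complex curvature tensor. The real and imaginary parts of these tensors account for the values of $K$.

Let $\pi$ be the orthogonal projection onto $W$. It commutes with $\mathfrak g$. So $R(x,y,z,z')=P_{\pi x}(y,z,z')$ is skew in $(x,y)$ and in $(z,z')$. By (6), its cyclic sum over the last three arguments vanishes. Hence $R$ is a $\mathfrak g$-valued curvature tensor, and it accounts for the values of the $P_v$. ∎

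## 4. Proof of Theorem C

### 4.1 Large irreducible subalgebras

Call a subspace of $V_{\mathbb C}$ *$\mathfrak g$-null* if the metric and all 2-forms in $\mathfrak g$ vanish on it.

We use the following consequence of the classical list of representations of dimension smaller than the adjoint representation [AVE]. Let $\mathfrak s\subsetneq\mathfrak{so}(n,\mathbb C)$ be simple and irreducible, with $n<\dim\mathfrak s$. Then $\mathfrak s$ is the complexification of one of:

- $\mathfrak g_2$ ($n=7$), $\mathfrak{spin}(7)$ ($n=8$), $\mathfrak{spin}(9)$ ($n=16$) or $\mathfrak f_4$ ($n=26$);
- $\mathfrak{sp}(k)$ acting on $\Lambda^2_0\mathbb C^{2k}$, with $k\ge3$.

**Lemma 3.** *Let $\mathfrak g\subsetneq\mathfrak{so}(n)$ act irreducibly on $V$, and suppose*
$$6\dim\mathfrak g\ge(n-1)(n-2).\tag{9}$$
*Then either $V_{\mathbb C}$ has a three-dimensional $\mathfrak g$-null subspace, or $\mathfrak g$ is one of*
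$$\begin{gathered}\mathfrak{su}(2),\ \mathfrak u(2)\ \ (n=4);\qquad\mathfrak{so}(3)\ \ (n=5);\qquad\mathfrak g_2\ \ (n=7);\\ \mathfrak{su}(3),\ \mathfrak{sp}(2)\oplus\mathfrak{sp}(1),\ \mathfrak{spin}(7)\ \ (n=8);\qquad\mathfrak{spin}(9)\ \ (n=16).\end{gathered}\tag{10}$$

*Proof.* If $V_{\mathbb C}$ is reducible, then $\mathfrak g\subset\mathfrak u(k)$ with $n=2k$, and $V^{1,0}$ is $\mathfrak g$-null. This settles $k\ge3$. For $k=2$ the irreducible subalgebras are $\mathfrak{su}(2)$ and $\mathfrak u(2)$.

From now on let $V_{\mathbb C}$ be irreducible, so that $\mathfrak g$ is semisimple.

*Case 1: $\mathfrak g$ is not simple.* Then $V_{\mathbb C}=U_1\otimes U_2$, where the $U_j$ are irreducible modules of two complementary nonzero ideals. They are both orthogonal or both symplectic. Let their dimensions be $r\le s$.

If they are orthogonal, then $r\ge3$ and
$$6\dim\mathfrak g\le6s(s-1)<(3s-1)(3s-2).$$
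If they are symplectic and $r\ge4$, then
$$6\dim\mathfrak g\le6s(s+1)<(4s-1)(4s-2).$$
Both contradict (9). Hence $\mathfrak g=\mathfrak{sp}(1)\oplus\mathfrak h$, with $\mathfrak h\subset\mathfrak{sp}(k)$ irreducible on $\mathbb C^{2k}$.

If $k\ge3$, choose $0\ne h\in\mathbb C^2$ and a three-dimensional isotropic subspace $L\subset\mathbb C^{2k}$. Then $h\otimes L$ is $\mathfrak g$-null. If $k=2$, then $\mathfrak h$ is $\mathfrak{sp}(2)$ or $\mathfrak{su}(2)$, and the latter violates (9). If $k=1$, then $\mathfrak g=\mathfrak{so}(4)$, which is excluded.

*Case 2: $\mathfrak g$ is simple.* If $\dim\mathfrak g\le n$, then (9) forces $n\le8$. This leaves $\mathfrak{su}(3)$ with $n=8$, and $\mathfrak{so}(3)$ with $n=5$ or $7$. The case $n=7$ violates (9).

If $\dim\mathfrak g>n$, we use the list above. The algebra $\mathfrak f_4$ violates (9). So does $\mathfrak{sp}(k)$, because there $n=2k^2-k-1\ge14$ and $6\dim\mathfrak g\le9n<(n-1)(n-2)$. ∎

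### 4.2 Five cases where $\mu$ is surjective

The map $\mu$ is surjective as soon as $\dim K\le d$, where
$$d=n\dim\mathfrak g-n-\binom n3 .$$
We bound $\dim K$ by Lemma 2.

- For the algebras $\mathfrak{so}(3)$, $\mathfrak{su}(3)$, $\mathfrak{spin}(9)$ of (10) we have $d=0$. Under the $\mathfrak{sl}_2$ of the highest root, $V_{\mathbb C}$ is respectively
$$\mathbb C^5,\qquad\mathbb C^3\oplus2\,\mathbb C^2\oplus\mathbb C,\qquad4\,\mathbb C^2\oplus8\,\mathbb C .$$
In each case the highest root vector has rank four. So $K=0$ and $\mu$ is bijective.

- For $\mathfrak u(2)$ we have $d=8$. The only possible summands of $K_{\mathbb C}$ are two copies of $S^3\mathbb C^2$, so $\dim K\le8$.

- For $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$ we have $d=40$. A root vector of $\mathfrak{sp}(1)$ has rank four. So $K_{\mathbb C}\subset S^3\mathbb C^4\otimes\mathbb C^2$, which has dimension $40$.

In the last two cases $\mu$ is therefore surjective, with $\dim K=d>0$.

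### 4.3 The cyclic type

We determine when $V\wedge\mathfrak g=\Lambda^3V$.

**Reducible case.** Let $V=V_1\oplus V_2$ be an invariant orthogonal splitting with both summands nonzero. Put $\mathfrak h_j=\mathfrak g\cap\mathfrak{so}(V_j)$. We have
$$\Lambda^3V=\big(\Lambda^3V_1\oplus V_1\otimes\Lambda^2V_2\big)\oplus\big(\Lambda^3V_2\oplus V_2\otimes\Lambda^2V_1\big).$$
The space $V_1\wedge\mathfrak g$ lies in the first bracket and $V_2\wedge\mathfrak g$ in the second. The induced map $V_1\otimes\mathfrak g\to V_1\otimes\Lambda^2V_2$ has kernel $V_1\otimes\mathfrak h_1$, and similarly with the indices exchanged. So $\mathfrak g$ is universal if and only if, for $j=1,2$,
$$\mathfrak g\to\mathfrak{so}(V_j)\text{ is onto}\qquad\text{and}\qquad V_j\wedge\mathfrak h_j=\Lambda^3V_j.\tag{11}$$

By Goursat's lemma, each $\mathfrak h_j$ is then an ideal of $\mathfrak{so}(V_j)$, and $\mathfrak g$ is the preimage of the graph of an isomorphism
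$$\mathfrak{so}(V_1)/\mathfrak h_1\cong\mathfrak{so}(V_2)/\mathfrak h_2 .$$
If these quotients vanish, then $\mathfrak g=\mathfrak{so}(V_1)\oplus\mathfrak{so}(V_2)$.

A proper ideal $\mathfrak h_j$ satisfies (11) in exactly two cases:

- $\dim V_j=2$ and $\mathfrak h_j=0$, with quotient $\mathbb R$;
- $\dim V_j=4$ and $\mathfrak h_j=\mathfrak{su}(2)$, with quotient $\mathfrak{su}(2)$.

The quotients are isomorphic, so the same case occurs for both $j$. The first gives $\mathfrak g=\mathbb R\omega$ with $\omega$ nondegenerate. The second gives $\mathfrak{sp}(1)^3$, since all automorphisms of $\mathfrak{su}(2)$ are inner. All these algebras satisfy (11).

**Irreducible case.** Clearly $\mathfrak{so}(n)$ is universal. Universality implies $n\dim\mathfrak g\ge\binom n3$, which is (9). It also excludes a three-dimensional $\mathfrak g$-null subspace, because all of $V\wedge\mathfrak g$ vanishes on such a subspace. By Lemma 3, only the algebras (10) remain.

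The algebra $\mathfrak g_2$ is not universal. Its invariant 3-form $\phi$ satisfies $x\lrcorner\phi\perp\mathfrak g_2$ for all $x$, so $\phi\perp V\wedge\mathfrak g_2$.

The algebra $\mathfrak{su}(2)$ is universal because it contains a nondegenerate form. The algebra $\mathfrak{spin}(7)$ is universal because it contains $\mathfrak{sp}(1)^3$ as the stabilizer of a Cayley plane [HL, §IV.1]. The other five are universal by §4.2.

### 4.4 The traceless cyclic type

Only the algebras found in §4.3 are candidates, and five of them were settled in §4.2.

For $\mathfrak{so}(p)\oplus\mathfrak{so}(q)$ with $q=1$ we have $\mathfrak gV\ne V$, so $\mu$ is not onto. For $q\ne1$, the vectorial tensors of the two factors lie in $(V\otimes\mathfrak g)\cap\ker\alpha$, and their traces span $V$. Since $V\wedge\mathfrak g=\Lambda^3V$, the map $\mu$ is onto. By Theorem B(3), $K=0$ exactly when $p\le2$, that is, when $p=q=2$.

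If $\mu$ is onto, then (5) forces $Q=1$, so $\operatorname{tr}Q=n$. When the Killing form of $\mathfrak g$ equals $c\operatorname{tr}_V(ab)$, we have
$$\operatorname{tr}Q=\frac{2\dim\mathfrak g}{1+c}.$$
For $\mathbb R\omega$, $\mathfrak{su}(2)$ and $\mathfrak{spin}(7)$ we have $c=0,2,5$. Thus $\operatorname{tr}Q=2,2,7$, whereas $n=4,4,8$. These three algebras are not universal, and hence neither is $\mathfrak{sp}(1)^3\subset\mathfrak{spin}(7)$. This proves part (1).

### 4.5 The remaining types

Let $\mathfrak g\neq\mathfrak{so}(n)$ be universal for the twistor-free type, so that $(V\otimes\mathfrak g^\perp)\cap\mathcal A_3=0$. Then there are no independent $u,w\in V_{\mathbb C}$ with
$$\langle u,u\rangle=\langle u,w\rangle=0,\qquad a(u,w)=0\ \text{ for all }a\in\mathfrak g .$$
Otherwise $u\otimes(u\wedge w)$ would lie in the complexification of this intersection.

In particular, there is no two-dimensional $\mathfrak g$-null subspace. Also $V$ is irreducible: given an invariant splitting $V_1\oplus V_2$ with $\dim V_1\ge2$, we could take a null vector $u\in(V_1)_{\mathbb C}$ and any nonzero $w\in V_2$.

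Moreover $n\dim\mathfrak g^\perp\le n+\binom n3$, which is equivalent to
$$3\dim\mathfrak g\ge n^2-4 .$$
This implies (9), so $\mathfrak g$ occurs in (10). Only $\mathfrak u(2)$ and $\mathfrak{spin}(7)$ satisfy the stronger inequality, and $\mathfrak u(2)$ has the null plane $V^{1,0}$.

Conversely, $\mathfrak{so}(n)$ is universal for every type, and $\mathfrak{spin}(7)$ is universal for the skew type by Ivanov's theorem [I]. Since skew connections are twistor-free, part (2) follows.

Vectorial connections are also twistor-free, and universality for them requires $\dim\mathfrak g^\perp\le1$. This excludes $\mathfrak{spin}(7)$. Finally, $(\mathfrak gV)^\perp$ is the space of vectors annihilated by $\mathfrak g$. This proves part (3). ∎

## 5. Proof of Theorem A

Let $H=\ker\eta$, and let $H^{1,0}$ be the $i$-eigenbundle of $\varphi$. It is isotropic for $g$. The letters $X,Y,Z$ denote sections of $H^{1,0}$, while $x,y,z$ are arbitrary. The definition of $N$ gives
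$$\begin{aligned}N(X,Y)&=-4[X,Y]^{0,1}+2\,d\eta(X,Y)\,\xi,\qquad N(X,\bar Y)=0,\\ N(\xi,X)&=-2[\xi,X]^{0,1}+d\eta(\xi,X)\,\xi .\end{aligned}\tag{12}$$

The next lemma follows the pattern of [Gau, S].

**Lemma 4.** *A metric connection is compatible if and only if its torsion satisfies*
$$\begin{aligned}
&\text{(R1)}&&T(x,y,\xi)=d\eta(x,y),\\
&\text{(R2)}&&T(X,Y,Z)=\tfrac14N(X,Y,Z),\\
&\text{(R3)}&&T(\xi,X,Y)=\tfrac12N(\xi,X,Y),\\
&\text{(R4)}&&(\mathfrak ST)(X,Y,\bar Z)-2T(X,Y,\bar Z)=-i\,d\Phi(X,Y,\bar Z),\\
&\text{(R5)}&&T(\xi,X,\bar Y)+T(\xi,\bar Y,X)=i\,d\Phi(\xi,X,\bar Y).
\end{aligned}$$

*Proof.* Let $\nabla$ be compatible. Then $\nabla\eta=0$ gives (R1), and $\nabla\Phi=0$ gives
$$d\Phi(x,y,z)=\mathfrak S_{x,y,z}\,T(x,y,\varphi z).\tag{13}$$
This yields (R4) and (R5). Since $\nabla$ preserves $H^{1,0}$ and $\xi$, we have $T(X,Y,Z)=-g([X,Y],Z)$ and $T(\xi,X,Y)=-g([\xi,X],Y)$. Now (12) gives (R2) and (R3).

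Conversely, suppose $\nabla$ satisfies (R1)–(R5). Let $B$ be its difference from the minimal connection, and let $D$ be the difference of the two torsions. Then $D$ satisfies (R1)–(R5) with zero right-hand sides. By (1) and (R1),
$$2B(x,X,Y)=(\mathfrak SD)(x,X,Y)-2D(X,Y,x),\qquad 2B(x,X,\xi)=D(\xi,X,x)+D(\xi,x,X).$$

The first expression vanishes for $x=Z$ by (R2), for $x=\bar Z$ by (R4), and for $x=\xi$ by (R1) and (R3). The second vanishes for $x=Z$ by (R3), for $x=\bar Z$ by (R5), and for $x=\xi$ by (R1). So $B$ takes values in $\mathfrak u(m)$, and $\nabla$ is compatible. ∎

Write $t=\tau A=\sum_jT(\cdot,e_j,e_j)$. For every compatible connection, $\nabla\xi=0$ implies
$$t(\xi)=\operatorname{div}\xi=-\delta\eta.\tag{14}$$

### 5.1 Traceless type

The space $V\otimes\mathfrak u(m)$ has dimension $m^2(2m+1)$, and $\tau$ maps it onto $H$. The traceless row of the table now follows from (14) and §2.

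### 5.2 Cyclic type

By (12), the 3-form $\mathfrak SN$ vanishes on $(X,Y,\bar Z)$ and on $(\xi,X,\bar Y)$. By (R1)–(R3) and $N(X,Y,\xi)=2\,d\eta(X,Y)$, every compatible connection satisfies
$$(\mathfrak ST)(X,Y,Z)=\tfrac14(\mathfrak SN)(X,Y,Z),\qquad(\mathfrak ST)(\xi,X,Y)=\tfrac12(\mathfrak SN)(\xi,X,Y).$$
So $\mathfrak SN=0$ is necessary.

Assume $\mathfrak SN=0$. It remains to impose $(\mathfrak ST)(X,Y,\bar Z)=0$ and $(\mathfrak ST)(\xi,X,\bar Y)=0$. Together with (R4) and (R5), these conditions are equivalent to
$$\begin{aligned}
T(\xi,X,\bar Y)&=\tfrac12\big(i\,d\Phi(\xi,X,\bar Y)-d\eta(X,\bar Y)\big),\\
T(X,Y,\bar Z)&=\tfrac i2\,d\Phi(X,Y,\bar Z),\\
T(\bar Z,X,Y)&=-\tfrac i4\,d\Phi(X,Y,\bar Z)+S(X,Y,\bar Z),
\end{aligned}\tag{15}$$
where $S$ is an arbitrary complex tensor symmetric in $X,Y$. The equation required for $T(\xi,\bar Y,X)$ is the complex conjugate of the first line, with $X$ and $Y$ exchanged.

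Equations (R1)–(R3) and (15) prescribe each component of a real tensor $T$ exactly once, up to conjugation and skew-symmetry in the first two arguments. So the compatible cyclic connections correspond bijectively to the tensors $S$. These form a bundle of real rank $m^2(m+1)$.

### 5.3 Traceless cyclic type

By §5.1 and §5.2, the conditions $\mathfrak SN=0$ and $\delta\eta=0$ are necessary. Assume them, so that $t(\xi)=0$.

Choose a local frame $(Z_j)$ of $H^{1,0}$ with $g(Z_j,\bar Z_k)=\delta_{jk}$. For the connection (15),
$$t(X)=d\eta(X,\xi)+\sum_j\big(T(X,Z_j,\bar Z_j)-T(\bar Z_j,X,Z_j)\big)=\gamma(X)-\sum_jS(X,Z_j,\bar Z_j),$$
where
$$\gamma(X)=d\eta(X,\xi)+\tfrac{3i}4\sum_jd\Phi(X,Z_j,\bar Z_j).$$
Therefore $t=0$ exactly when
$$S(X,Y,\bar Z)=\frac{\gamma(X)\,g(Y,\bar Z)+\gamma(Y)\,g(X,\bar Z)}{m+1}+S_0(X,Y,\bar Z),$$
with $S_0$ symmetric in $X,Y$ and $\sum_jS_0(X,Z_j,\bar Z_j)=0$. The tensors $S_0$ form a bundle of real rank
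$$m^2(m+1)-2m=m(m-1)(m+2).$$
The term $S_0$ is orthogonal to the other terms of $T$, so $S_0=0$ gives the connection of least torsion.

### 5.4 Twistor-free, skew and vectorial types

A twistor-free torsion tensor has the form
$$T(x,y,z)=\vartheta(x)g(y,z)-\vartheta(y)g(x,z)+\sigma(x,y,z)$$
with a 1-form $\vartheta$ and a 3-form $\sigma$. Here $t=2m\vartheta$.

Suppose the connection is compatible. Condition (R1) reads $d\eta=\vartheta\wedge\eta+\xi\lrcorner\sigma$. Contracting with $\xi$ and using (14) gives $\vartheta=\theta$.

With $\vartheta=\theta$, and using $\Phi(X,\bar Y)=-i\,g(X,\bar Y)$, conditions (R1), (R2) and (R4) become
$$\xi\lrcorner\sigma=d\eta-\theta\wedge\eta,\qquad\sigma(X,Y,Z)=\tfrac14N(X,Y,Z),\qquad\sigma(X,Y,\bar Z)=-i\,\Psi(X,Y,\bar Z).\tag{16}$$
By the definition of $\theta$, the form $d\eta-\theta\wedge\eta$ is annihilated by $\xi$. So (16) has a solution $\sigma$ exactly when $N(X,Y,Z)$ is totally skew, and the solution is unique.

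Given (16), conditions (R3) and (R5) become
$$N(\xi,X,Y)=N(X,Y,\xi),\qquad\Psi(\xi,X,\bar Y)=0 .$$
By (12), and up to conjugation and skew-symmetry in the first two arguments, $N^\theta$ can be nonzero only on $(X,Y,Z)$, $(X,Y,\xi)$ and $(\xi,X,Y)$. On these it agrees with $N$. Hence the two conditions on $N$ together say precisely that $N^\theta$ is a 3-form. This proves the twistor-free row.

The connection just found is skew exactly when $\theta=0$, which proves the skew row.

It is vectorial exactly when $\sigma=0$. If $\sigma=0$, then (16) gives $d\eta=\theta\wedge\eta$, conditions (R2), (R3) and (12) give $N^\theta=0$, and (13) gives $\Psi=0$. Conversely, these three equations imply the twistor-free conditions, and (16) then gives $\sigma=0$. This proves the vectorial row and completes the proof of Theorem A. ∎
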